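\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=90pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}(d,\R)}
\newcommand{\SL}{\mathrm{SL}(d,\R)}
\newcommand{\Mat}{\mathrm{M}_d(\R)}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\qc}{\mathcal{QC}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
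\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\begin{document}

\title[Stable quasi-conformality in every modulus]{Stable quasi-conformality of cocycles\\ in every modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nassiri, Rajabzadeh and Reshadat proved that linear cocycles over the shift with no dominated splitting are $\cC^0$-limits of cocycles having quasi-conformal orbits in a H\"older-stable way. We prove this with an arbitrary modulus of continuity in place of the H\"older one. By a theorem of Bochi, the regularity cannot be lowered further when $d\ge3$. We also determine the $\cC^0$-closure of the set of $\GL$ cocycles that stably have bounded orbits, answering a question of the first three authors. For $d\ge 3$, the stable cocycles can be taken locally constant exactly when the modulus satisfies Dini's condition, and for very weak moduli the density fails in the finer topology.
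\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dominated splitting is the basic stable property of a linear cocycle, and it is natural to look for stable properties that take its place when it is absent. One of them is the existence of an orbit along which the cocycle remains bounded. This paper is about the topologies in which that property is stable.

Throughout, $d\ge2$ and $\sigma:X\to X$ is an infinite irreducible shift of finite type on an alphabet $\cA$. A \emph{cocycle} is a continuous map $A:X\to\GL$. Its iterates $A_n$, $n\in\Z$, are given by $A_0=\id$ and $A_{n+1}(x)=A(\sigma^nx)A_n(x)$. The orbit of $x$ is \emph{bounded}, respectively \emph{quasi-conformal}, if
\[
\sup_{n\in\Z}\|A_n(x)^{\pm1}\|<\infty,\qquad\text{respectively}\qquad
\sup_{n\in\Z}\|A_n(x)\|\,\|A_n(x)^{-1}\|<\infty .
\]
Let $\cB$ and $\qc$ be the sets of cocycles having such an orbit. They coincide for $\SL$ cocycles. Let $\cD$ be the set of cocycles with a dominated splitting. Let $\cV^+$ (resp.\ $\cV^-$) consist of the cocycles for which, for some $n\ge1$, $|\det A_n|>1$ (resp.\ $<1$) everywhere. The last three sets are $\cC^0$-open and disjoint from $\cB$, and $\cD$ is also disjoint from $\qc$.

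By the work of Bonatti, D\'iaz and Pujals \cite{BDP}, every cocycle outside $\cD$ can be perturbed to have a quasi-conformal periodic orbit. For $d\ge3$ such an orbit is easily destroyed. Using the covering condition of \cite{FNR}, Nassiri, Rajabzadeh and Reshadat \cite[Theorems A--C]{NRR} proved that over full shifts the H\"older interior of $\cB$ is nevertheless non-empty, and that the H\"older interior of $\qc$ is $\cC^0$-dense in $\cD^c$. In the opposite direction, Bochi \cite{Bo} proved that $\qc$ is meagre in the $\cC^0$ topology when $d\ge3$. This leaves a wide range undecided.

\begin{question}\label{q:reg}
How much regularity is needed for bounded or quasi-conformal orbits to exist stably?
\end{question}

A \emph{modulus} is a non-increasing sequence $\omega=(\omega_n)_{n\ge1}$ of positive numbers tending to $0$. For a matrix-valued map $F$ on $X$, put
\[
\var_nF=\sup\{\|F(x)-F(y)\|: x_i=y_i\text{ for }|i|<n\},\qquad
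\|F\|_\omega=\|F\|_\infty+\sup_{n\ge1}\frac{\var_nF}{\omega_n}.
\]
The cocycles of finite norm form the space $\cC^\omega$, and the \emph{$\cC^\omega$-interior} of a set is the interior of its trace on this space. The H\"older spaces correspond to $\omega_n=2^{-\alpha n}$. Every continuous cocycle lies in some $\cC^\omega$. The modulus is \emph{Dini} if $\sum\omega_n<\infty$.

The proof in \cite{NRR} adds up the variations along an orbit, so one might expect Dini's condition to be the answer to Question~\ref{q:reg}. In fact no condition is needed.

\begin{theoremain}\label{thm:A}
Let $\omega$ be any modulus. In the space of $\GL$ cocycles, the $\cC^0$-closure of the $\cC^\omega$-interior of $\cB$ is exactly the complement of $\cD\cup\cV^+\cup\cV^-$.

Moreover, every cocycle in this complement is $\cC^0$-approximated by $\cC^\omega$-open sets of cocycles, each of which is uniformly bounded over some compact invariant set of positive topological entropy.
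\end{theoremain}

The H\"older case of Theorem~\ref{thm:A} answers \cite[Question 8.3]{NRR} affirmatively. For H\"older $\SL$ cocycles, positive entropy was announced in \cite[\S1.1]{NRR}. Factoring out the determinant gives the dichotomy of \cite{NRR} in every regularity.

\begin{theoremain}\label{thm:B}
Let $\omega$ be any modulus. Among $\GL$ cocycles, and also among $\SL$ cocycles, the $\cC^0$-closure of the $\cC^\omega$-interior of $\qc$ is exactly $\cD^c$.
\end{theoremain}

The stable cocycles of \cite[Theorem D]{NRR} are locally constant. It is for this feature that Dini's condition is the threshold. Let $\cC^\omega_0$ be the closure of the locally constant cocycles in $\cC^\omega$.

\begin{theoremain}\label{thm:C}
\begin{itemize}
\item[(i)] If $\sum\omega_n<\infty$, the approximating interior points in Theorems \ref{thm:A} and \ref{thm:B} can be chosen locally constant.
\item[(ii)] If $\sum\omega_n=\infty$, then $\cB$ is meagre in the space $\cC^\omega_0$ of $\GL$ cocycles. If also $d\ge3$, then $\qc$ is meagre in $\cC_0^\omega$, both for $\GL$ and for $\SL$. In particular, the $\cC^\omega$-interiors of these sets contain no locally constant cocycle.
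\end{itemize}
\end{theoremain}

Part (ii) is a sharp quantitative form of Bochi's theorem for real cocycles over shifts. Jenkinson and Zhao \cite{JZ} recently showed that Dini's condition is also sharp in Liv\v sic's theorem and in the Ma\~n\'e lemma.

The strongest conceivable form of Theorem~\ref{thm:B} would assert density in the $\cC^\omega$ topology itself, for every $\omega$ (compare \cite[Question 1.3]{NRR}). This is false.

\begin{theoremain}\label{thm:D}
Let $d\ge3$, and let $\omega$ be a modulus with $\inf_n\omega_{2^n}/\omega_n>0$. Among $\GL$ cocycles, and also among $\SL$ cocycles, there is a $\cC^\omega$-open and $\cC^0$-dense set in which $\qc$ is meagre. Consequently the $\cC^\omega$-interior of $\qc$ is not $\cC^\omega$-dense in $\cD^c\cap\cC^\omega$.
\end{theoremain}

An example is $\omega_n=1/\log^*(2n)$, where $\log^*$ is the iterated logarithm. Theorem~\ref{thm:D} does not cover H\"older moduli.

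\subsection{Ideas of the proofs and organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:criterion} contains the new mechanism. As in \cite{NRR}, a bounded orbit is built one symbol at a time. Without Dini's condition, later symbols may change the product already built by an unbounded amount. We therefore design a cocycle for which a symbol can also correct the distant past. A perturbation is split into layers of size $4^{-k}$. Each layer of large depth gets its own controller, which has the same depth and acts on the places where that layer has just been determined. The controllers share one sequence of instructions, the $k$-th one using every $2^k$-th place. A different multi-scale control, which gives zero averages for continuous functions rather than bounded sums, appears in \cite{BBD}.

In Section~\ref{sec:BDP} we produce a horseshoe over which the return cocycle is the identity. Section~\ref{sec:dichotomy} installs the controllers on it and proves Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}(i). It also treats hyperbolic sets of diffeomorphisms. In Section~\ref{sec:dini} we prove Theorem~\ref{thm:C}(ii) by enlarging, scale after scale, the volume that a bounded orbit sweeps out in the group. Theorem~\ref{thm:D} is proved in Section~\ref{sec:fine}.

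\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
For $M\in\Mat$, $\|M\|$ is the operator norm and $|M|$ is the largest absolute value of an entry. We put
\[
G_K=\{g\in\GL:\|g^{\pm1}\|\le K\},\qquad A_{n,m}(x)=A_n(x)A_m(x)^{-1}=A_{n-m}(\sigma^mx).
\]
Intervals of times are intervals of integers. A cocycle is \emph{$K$-bounded on $(x,I)$} if $A_{n,m}(x)\in G_K$ for all $n,m\in I$. It is \emph{uniformly bounded over} a set $Y$ if, for some $K$, it is $K$-bounded on $(y,\Z)$ for all $y\in Y$.

A map $F$ on a subshift has \emph{depth $n$} if $\var_nF=0$. The \emph{normalization} of $A$ is $\hat A=|\det A|^{-1/d}A$. The quasi-conformal orbits of $A$ are the bounded orbits of $\hat A$. A \emph{dominated splitting} is a continuous invariant splitting $E\oplus E'$ into non-zero subbundles such that $\|A_n|_{E'}\|\,\|(A_n|_E)^{-1}\|\le\frac12$ everywhere, for some $n\ge1$.

\subsection{Two estimates}

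\begin{lemma}\label{lem:smooth}
Let $\Phi$ be a smooth map on an open subset of a finite-dimensional space, and let $F$ be a continuous map from a subshift into this subset. There is $C$ such that, for all continuous $H$ with $\|H\|_\infty$ small and all $n$, the map $D=\Phi\circ(F+H)-\Phi\circ F$ satisfies
\[
\|D\|_\infty\le C\|H\|_\infty,\qquad \var_nD\le C(\var_nH+\|H\|_\infty\var_nF).
\]
\end{lemma}

\begin{proof}
We have $D=\Psi(F,H)H$ with $\Psi(a,h)=\int_0^1\Phi'(a+th)\,dt$. The map $\Psi$ is bounded and Lipschitz on compact subsets of its domain.
\end{proof}

In particular, products and normalization are continuous in the $\cC^\omega$ topology. Note also that $\cC^\omega$ and $\cC_0^\omega$ are Baire spaces, for either group.

\begin{lemma}\label{lem:gronwall}
Let $P(n)=L_{n-1}\cdots L_0$ and $P'(n)=L'_{n-1}\cdots L'_0$. If $P(n)\in G_K$ for $0\le n\le m$ and $\sum_{i<m}\|L_i'-L_i\|\le\Delta$, then $\|P(m)^{-1}P'(m)-\id\|\le e^{K^2\Delta}-1$.
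\end{lemma}

\begin{proof}
$P(m)^{-1}P'(m)$ is the product of the matrices $\id+P(i+1)^{-1}(L'_i-L_i)P(i)$.
\end{proof}

\section{Criterion for stable boundedness}\label{sec:criterion}

Let $\cS$ be the finite alphabet of quadruples $(y,z,c,b)$, where $y,z$ are $d\times d$ matrices with entries $\pm1$ and $c,b\in\{0,1\}$. In this section the base is the full shift $\Sigma=\cS^\Z$, and we write $x_t=(y_t,z_t,c_t,b_t)$. The components $y,z$ carry instructions, $c$ is a clock, and $b$ is free.

\begin{theorem}[Key theorem]\label{thm:key}
Let $1\le n_0\le n_1\le\cdots$ be integers. There are maps $u_k:\Sigma\to\Mat$, $k\ge0$, with $|u_k|\le1$ and the following properties.
\begin{itemize}
\item[(i)] $u_0$ has depth $1$. For $k\ge1$, either $u_k=0$, or $n_k\ge3$ and $u_k$ has depth $n_k-2$.
\item[(ii)] If $\sum n_k4^{-k}<\infty$, then $u_k=0$ for all $k\ge1$.
\item[(iii)] For every small $\tau>0$ there is $\delta>0$ such that, whenever $f:\Sigma\to\Mat$ satisfies
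\begin{equation}\label{eq:noise}
\|f\|_\infty\le\delta,\qquad \var_{n_k}f\le\delta4^{-k}\quad(k\ge0),
\end{equation}
the cocycle $B=\id+\tau\sum_k4^{-k}u_k+f$ is uniformly bounded over a compact invariant set of entropy at least $\log2$.
\end{itemize}
\end{theorem}

The rest of the section proves this theorem.

\subsection{The controllers}
If $\sum n_k4^{-k}<\infty$, call every $k\ge1$ \emph{passive}. Otherwise call $k\ge1$ \emph{active} if $n_k\ge7\cdot2^k$, and passive if not. In both cases there is $C_0$ such that
\begin{equation}\label{eq:passive}
\sum_{j>k,\ j\text{ passive}}n_j4^{-j}\le C_02^{-k}\qquad\text{if $k=0$ or $k$ is active.}
\end{equation}
Put $u_0(x)=y_0$, and $u_k=0$ for passive $k$. For active $k$, consider the window
\[
W_k=[\,n_k-2-5\cdot2^k,\ n_k-3\,],
\]
which consists of $5\cdot2^k$ positive integers. Let $j$ be the least integer with $j,j+2^k\in W_k$ and $c_j\ne c_{j+2^k}$. Put $u_k(x)=z_t$, where $t$ is the largest element of $W_k$ congruent to $j+2^{k-1}$ modulo $2^k$. If there is no such $j$, put $u_k(x)=0$. Properties (i) and (ii) hold.

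For $t\ge1$ let $\nu(t)$ be the $2$-adic valuation of $t$, and let $\gamma_t$ be its parity (the period-doubling sequence). The inequality $\gamma_t\ne\gamma_{t+2^k}$ forces $2^k\mid t$, and it does hold when $t\equiv2^k \pmod{2^{k+2}}$. Therefore, if $c_t=\gamma_t$ for all $t\ge1$, then for active $k$ and $n\ge0$,
\begin{equation}\label{eq:read}
u_k(\sigma^nx)=z_t,\quad\text{where }\ \nu(t)=k-1\ \text{ and }\ t\le n+n_k-3<t+2^k.
\end{equation}

\subsection{Choice of the orbit}
Let $f$ satisfy \eqref{eq:noise}. Fix a symbol $*\in\cS$, and let $\pi_k:\Sigma\to\Sigma$ replace the coordinates with $|i|\ge n_k$ by $*$. Put $f_0=f\circ\pi_0$ and $f_k=f\circ\pi_k-f\circ\pi_{k-1}$. Then $f=\sum f_k$, the map $f_k$ has depth $n_k$, and $\|f_k\|_\infty\le4\delta4^{-k}$.

Write $a_k=\tau4^{-k}$. Define $B^{[-1]}=\id$ and, for $k\ge0$,
\[
B^{[k]}=\id+\sum_{j\le k}(a_ju_j+f_j)+\sum_{j>k,\ j\text{ passive}}f_j .
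\]
For small $\tau,\delta$ these are cocycles, and they converge uniformly to $B$. If $k$ is passive, then $B^{[k]}=B^{[k-1]}$. Otherwise
\begin{equation}\label{eq:layer}
B^{[k]}-B^{[k-1]}=a_ku_k+g_k,\qquad\|g_k\|_\infty\le4\delta4^{-k}.
\end{equation}
The $k$-th controller is responsible for the matrix
\[
E_k(n,x)=B^{[k-1]}_n(x)^{-1}B^{[k]}_n(x).
\]
Note that $B^{[k]}_n(x)=E_0(n,x)\cdots E_k(n,x)$.

Let bits $(b_t)_{t\ge0}$ be given. We construct $x$ recursively, starting from $x_t=*$ for $t<0$. Suppose that $t\ge0$ and that $x_j$ is known for $j<t$. Let $x^t\in\Sigma$ be this sequence continued by the symbol $*$. Put
\[
y_t=-\sgn\big(E_0(t,x^t)-\id\big),
\]
where the sign is taken entrywise and $\sgn0=1$. For $t\ge1$ put $c_t=\gamma_t$ and
\begin{equation}\label{eq:rule}
z_t=-\sgn\big(E_k(m,x^t)-\id\big),\quad\text{where }k=\nu(t)+1,\ \ m=\max\{t-n_k+1,0\}.
\end{equation}
The values of $z_0$ and $c_0$ are arbitrary.

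\subsection{Boundedness of the orbit}

\begin{lemma}\label{lem:control}
If $\tau$ is small and $\delta$ is small in terms of $\tau,C_0,n_0$, then
\[
|E_k(n,x)-\id|\le7\cdot2^ka_k=7\tau2^{-k}\qquad\text{for all }k,n\ge0 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and, for each $k$, on $n$. The claim is trivial if $k$ is passive or $n=0$. So let $k$ be zero or active, and assume the claim for the lower levels at all times and for level $k$ at times up to $n$. Implied constants below depend only on $d$.

By the inductive hypothesis, $B^{[k-1]}_i(x)$ for all $i\ge0$, and $B_i^{[k]}(x)$ for $0\le i\le n$, are $O(\tau)$-close to $\id$. By \eqref{eq:layer}, for $0\le i\le n$,
\begin{equation}\label{eq:step}
\begin{split}
E_k(i+1,x)-E_k(i,x)&=B^{[k-1]}_{i+1}(x)^{-1}\,(a_ku_k+g_k)(\sigma^ix)\,B_i^{[k]}(x)\\
&=a_k\big(u_k(\sigma^ix)+r_i\big),
\end{split}
\end{equation}
with $|r_i|=O(\tau+\delta/\tau)$. We may thus assume $|r_i|\le1$.

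If $k=0$, let $t=m=n$. If $k$ is active, let $t$ be given by \eqref{eq:read} and $m$ by \eqref{eq:rule}. In both cases
\begin{equation}\label{eq:sign}
u_k(\sigma^nx)=-\sgn\big(E_k(m,x^t)-\id\big),\qquad 0\le n-m\le2^k+1\le 2^{k+1}.
\end{equation}

We compare $x$ with $x^t$ at times $0\le i<m$. The points $\sigma^ix$ and $\sigma^ix^t$ agree at all coordinates below $t-i$. Here $t-i\ge1$, and $t-i\ge n_k$ if $k$ is active. So $u_0,\dots,u_k$ take the same values at the two points, and so do $f_0,\dots,f_k$ if $k$ is active. Any other $f_j$ takes different values for at most $n_j$ indices $i$. By \eqref{eq:passive}, for $l\in\{k-1,k\}$,
\[
\sum_{0\le i<m}\|B^{[l]}(\sigma^ix)-B^{[l]}(\sigma^ix^t)\|\le8(C_0+n_0)\,\delta\,2^{-k}.
\]
Lemma~\ref{lem:gronwall} now gives $|E_k(m,x^t)-E_k(m,x)|\le2^ka_k$, provided $\delta$ is small, independently of $k$ and $n$. By \eqref{eq:step} and \eqref{eq:sign}, $|E_k(n,x)-E_k(m,x)|\le4\cdot2^ka_k$. Hence
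\[
|E_k(n,x)-E_k(m,x^t)|\le5\cdot2^ka_k .
\]

Consider one entry of $E_k(n,x)-\id$. At the next step it changes by at most $2a_k$. If its absolute value is at most $5\cdot2^ka_k$, the required bound follows. Otherwise, by \eqref{eq:sign}, the corresponding entry of $u_k(\sigma^nx)$ has the opposite sign. Then \eqref{eq:step} shows that the absolute value does not increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}(iii)]
Multiply the matrices $E_j(n,x)$, $j\le k$, and let $k\to\infty$. For small $\tau$, Lemma~\ref{lem:control} gives $B_n(x)\in G_2$ for all $n\ge0$. Thus $B$ is $4$-bounded on $(x,[0,\infty))$.

Let $Y$ be the compact invariant set of points $x'$ such that $B$ is $4$-bounded on $(x',\Z)$. Given $\beta\in\{0,1\}^\Z$ and $r\ge0$, carry out the construction with $b_t=\beta_{t-r}$ and apply $\sigma^r$ to the resulting point. As $r\to\infty$, every accumulation point lies in $Y$ and has $b$-component $\beta$. So $Y$ factors onto the full $2$-shift.
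\end{proof}

\section{Cocycles without domination after \cite{BDP}}\label{sec:BDP}

We use the following form of \cite[Proposition 2.1]{BDP}. Its hypothesis, the existence of transitions, follows from shadowing; see \cite[Section 6]{NRR}.

\begin{theorem}[Bonatti--D\'iaz--Pujals]\label{thm:BDP}
Let $A\notin\cD$ and $\epsilon>0$. There are a periodic point $p$, of period $n$, and matrices $L_i$ with $\|L_i-A(\sigma^ip)\|<\epsilon$, such that $L_{n-1}\cdots L_0$ is a non-zero multiple of $\id$.
\end{theorem}

As pointed out in \cite[\S8.3]{NRR}, bounded orbits in $\GL$ call for the identity in place of a homothety. We obtain it from the cyclic permutation of directions used in \cite{BDP}, together with the device of \cite[\S7.1]{NRR} of spreading a prescribed matrix along a long periodic stretch.

\begin{proposition}\label{prop:horseshoe}
Let $A\notin\cD\cup\cV^+\cup\cV^-$. Arbitrarily $\cC^0$-close to $A$ there is a locally constant cocycle $A'$, and there are distinct words $w_a$ $(a\in\cS)$ of a common length $\ell$, with the following properties. For $s\in\Sigma$, let $\iota(s)$ be the sequence carrying $w_{s_j}$ on $[j\ell,(j+1)\ell)$ for each $j$. Then
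\begin{itemize}
\item[(i)] $\Lambda=\iota(\Sigma)\subset X$, and the sets $\sigma^i\Lambda$, $0\le i<\ell$, are pairwise disjoint;
\item[(ii)] $A'_\ell=\id$ on $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a small $\epsilon$ and a locally constant $A^0$ that is $\epsilon$-close to $A$. After a higher block recoding, which does not affect the statement, we may assume that $X$ is a one-step shift and that $A^0$ depends only on $x_0$. Write $A^0[w]$ for the product along a word $w$. Call a matrix \emph{reachable along $w$} if it is obtained from $A^0[w]$ by changing each factor by $O(\epsilon)$. The implied constant depends only on $\|A^{\pm1}\|_\infty$ and $d$, and will be enlarged a bounded number of times.

Let $o$ be the zeroth symbol of the periodic point in Theorem~\ref{thm:BDP}. A \emph{loop} is a word $w$ starting with $o$ such that $wo$ is admissible. Going twice around the periodic orbit, we get a loop $p$ along which $\lambda\id$ is reachable, for some $\lambda>0$. Every matrix $M$ with $\det M>0$ is a product of matrices $\epsilon$-close to $\id$. Inserting one of them in each copy of $p$, we see that
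\begin{equation}\label{eq:spread}
\lambda^nM\text{ is reachable along }p^n\text{ for all large }n.
\end{equation}
By compactness, we can fix one $n$ that works for all $M\in\mathrm{SO}(d)$.

\smallskip\noindent\emph{Step 1: the identity is reachable along some loop.}
As $A\notin\cV^+\cup\cV^-$, there are orbit segments of every length along which $|\det|\le1$, and others along which $|\det|\ge1$. Close two long such segments into loops, and concatenate these in suitable proportions. This gives arbitrarily long loops $v$ with $\log|\det A^0[v]|=O(\epsilon)|v|$, where $|v|$ is the length.

Write $A^0[v]=UDV$ with $U,V$ orthogonal and $D$ positive diagonal. Let $\Pi$ be a signed permutation matrix of a $d$-cycle with $\det\Pi=\det(UV)$. By \eqref{eq:spread} with $M=V^{-1}\Pi U^{-1}$, the matrix $\lambda^nV^{-1}\Pi DV$ is reachable along $vp^n$. Since $(\Pi D)^d=\pm(\det D)\id$, the matrix $\mu\,\id$ with $\mu=\lambda^{2dn}(\det D)^2$ is reachable along $u=(vp^n)^{2d}$. For long $v$ we have $\log\mu=O(\epsilon)|u|$. Multiplying every factor by $\mu^{-1/|u|}$ shows that $\id$ is reachable along $u$.

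\smallskip\noindent\emph{Step 2: the horseshoe.}
Since $X$ is infinite and irreducible, after replacing $u$ by a power there is a loop $u'\ne u$ of the same length $h$. For a suitable $r$, choose distinct loops $v_a\in u'\{u,u'\}^r$, $a\in\cS$. Put $w_a=v_av_au^m$, where $m\ge2r+4$ is large. We have $\det A^0[v_av_a]>0$. So the argument for \eqref{eq:spread}, applied to $u$, shows that $\id$ is reachable along every $w_a$.

Call $j$ a \emph{break} of $x\in\Lambda$ if $x_j\ne x_{j-h}$. Modulo $\ell$, all breaks lie in $[0,(2r+3)h)$. The first break in each such interval is at the first place $j_0$ where $u'$ and $u$ differ. Hence $j_0+\ell\Z$ is exactly the set of breaks with no break in the preceding $(2r+3)h$ places. This proves (i).

The compact sets $\sigma^i\iota(\{s:s_0=a\})$, for $a\in\cS$ and $0\le i<\ell$, are therefore disjoint. Choose disjoint clopen neighbourhoods of them on which $A^0$ is constant. On each one, replace $A^0$ by the corresponding factor in the product that reaches $\id$ along $w_a$. The resulting cocycle $A'$ satisfies (ii) and is $O(\epsilon)$-close to $A$.
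\end{proof}

\section{Proof of the dichotomy in every regularity}\label{sec:dichotomy}

\subsection{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}(i)}
Since $\cD$ and $\cV^\pm$ are open, only the approximation statements need proof.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A\notin\cD\cup\cV^+\cup\cV^-$, and take $A',\ell,\iota,\Lambda$ from Proposition~\ref{prop:horseshoe}. Put
\[
N_k=\min\{n\ge1:\omega_n\le4^{-k}\},\qquad n_k=\lceil N_k/\ell\rceil+1.
\]
Since $N_k>n$ means $4^{-k}<\omega_n$, we have
\begin{equation}\label{eq:tail}
\sum_{k:\,N_k>n}4^{-k}\le\tfrac43\,\omega_n .
\end{equation}

Let $u_k$ be given by Theorem~\ref{thm:key}, and extend $u_0\circ\iota^{-1}$ to a locally constant map $U_0$ on $X$. For $k\ge1$, the map $u_k\circ\iota^{-1}$ on $\Lambda$ depends only on the coordinates $|i|<N_k$, because $(n_k-2)\ell<N_k$. Extend it to a map $U_k$ of depth $N_k$ on $X$, equal to zero on the cylinders that miss $\Lambda$. By \eqref{eq:tail}, $U=\sum4^{-k}U_k$ satisfies $\|U\|_\omega<\infty$.

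Take a clopen set $W\supset\Lambda$ disjoint from $\sigma^i\Lambda$ for $0<i<\ell$, and define
\[
A''=A'\cdot(\id+\tau\,\mathbf 1_WU)\in\cC^\omega .
\]
For small $\tau$ this cocycle is $\cC^0$-close to $A'$, and $A''_\ell\circ\iota=\id+\tau\sum4^{-k}u_k$.

Let $B$ be $\cC^\omega$-close to $A''$, and put $f=(B_\ell-A''_\ell)\circ\iota$. If $s,s'\in\Sigma$ agree for $|j|<n_k$, then for $0\le i<\ell$ the points $\sigma^i\iota(s)$ and $\sigma^i\iota(s')$ agree for $|j|<N_k$. Lemma~\ref{lem:smooth}, applied on $\Sigma$ to the product of $\ell$ matrices, gives
\[
\|f\|_\infty\le C\|B-A''\|_\omega,\qquad\var_{n_k}f\le C\|B-A''\|_\omega\,4^{-k},
\]
with $C$ independent of $k$ and $B$. So \eqref{eq:noise} holds for all $B$ in a $\cC^\omega$-neighbourhood of $A''$. By Theorem~\ref{thm:key}, $B_\ell\circ\iota$ is uniformly bounded over a compact invariant set $Y\subset\Sigma$ of entropy at least $\log2$. Then $B$ is uniformly bounded over $\bigcup_{0\le i<\ell}\sigma^i\iota(Y)$, whose entropy is at least $(\log2)/\ell$.
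\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $A\notin\cD$, then $\hat A\notin\cD\cup\cV^+\cup\cV^-$. Take $A''$ in the $\cC^\omega$-interior of $\cB$ and $\cC^0$-close to $\hat A$. Multiplication by a positive function of finite $\omega$-norm is a homeomorphism of $\cC^\omega$ preserving $\qc$. Hence $\varphi\,|\det A''|^{-1/d}A''$ is in the $\cC^\omega$-interior of $\qc$ for every positive locally constant $\varphi$. Choose $\varphi$ close to $|\det A|^{1/d}$. If $A$ takes values in $\SL$, choose $\varphi=1$; the approximating cocycle then takes values in $\SL$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Summing \eqref{eq:tail} over $n$ gives $\sum(N_k-1)4^{-k}\le\frac43\sum\omega_n<\infty$. By Theorem~\ref{thm:key}(ii), $U=U_0$. So the cocycles constructed above are locally constant.
\end{proof}

\subsection{Hyperbolic sets}

\begin{corollary}\label{cor:basic}
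Let $M$ be an infinite, transitive, locally maximal hyperbolic set of a $C^1$ diffeomorphism. Let $\Omega$ be a continuous, increasing, concave function with $\Omega(0)=0$. Assume either that $\int_0^1\Omega(t)\,dt/t<\infty$ or that $\inf_{0<t<1}\Omega(t^2)/\Omega(t)>0$. Then Theorems \ref{thm:A} and \ref{thm:B} hold over $M$ for the norm $\|F\|_\infty+\sup_{x\ne y}\|F(x)-F(y)\|/\Omega(\mathrm{dist}(x,y))$.
\end{corollary}

\begin{proof}
Let $A\notin\cD\cup\cV^+\cup\cV^-$. By shadowing, Theorem~\ref{thm:BDP} holds over $M$, and there are periodic orbits on which the average of $\log|\det A|$ is arbitrarily small. So, after a small perturbation and a multiplication by a constant close to $1$, we may assume that the return matrix is a homothety at a periodic point $p$ and has determinant $\pm1$ at a periodic point $q$. These points lie in a horseshoe $X\subset M$, which is conjugate to an infinite irreducible shift of finite type by a bi-H\"older map. The restriction $A|_X$ lies outside $\cD\cup\cV^+\cup\cV^-$.

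Put $\omega_n=\Omega(\kappa^n)$ with $\kappa<1$ close to $1$. Then restriction to $X$ is bounded from the $\Omega$-norm to the $\omega$-norm. Let $A''$ be a $\cC^\omega$-interior point of $\cB$ over $X$ that is $\cC^0$-close to $A|_X$. It has finite $\Omega$-norm: in the first case we take it locally constant, and in the second case the two norms are equivalent on $X$.

Take a Lipschitz cocycle $L$ on $M$ close to $A$. By McShane's extension theorem and truncation, each entry of $A''-L|_X$ extends to $M$ with finite $\Omega$-norm and the same supremum norm. Adding $L$ gives the required cocycle. Theorem~\ref{thm:B} follows as before, with $\varphi$ Lipschitz.
\end{proof}

\section{Non-stability of locally constant cocycles}\label{sec:dini}

This section proves Theorem~\ref{thm:C}(ii). The argument works over any subshift.

Let $S=\{\id\}$ if $d=2$. If $d\ge3$, let $S$ be the compact set of traceless matrices of norm $1$ with real spectrum. \emph{Every $H\in\GL$ commutes with some $\zeta(H)\in S$.} Indeed, let $d\ge3$. If the algebra $\R[H]$ is not a field, it contains a non-zero nilpotent or a non-trivial idempotent. If it is a field, $\R^d$ has dimension at least $2$ over it, so a non-trivial projection commutes with $H$. In each case, take the traceless part and rescale.

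\subsection{Almost parallel fields}
We need a direction of perturbation whose effect accumulates for $R$ steps, and whose depth is only $O(R)$. In \cite{Bo} perturbations are organized by towers, with no need to control their depth. Here we use a hierarchy of markers, in the spirit of the locally consistent parsing of strings \cite{MSU}. It rests on the following device of Cole and Vishkin \cite{CV}.

\begin{lemma}\label{lem:CV}
Let a disjoint union of directed paths, finite or infinite, be properly coloured by binary strings of length $L$. Then a maximal independent set can be selected by a rule which decides on each vertex from the coloured graph within distance $2L+1$ of it.
\end{lemma}

\begin{proof}
Recolour each vertex by the pair $(i,\beta)$, where $i$ is the first place at which its string differs from that of its successor ($i=1$ if it has none), and $\beta$ is its own $i$-th bit. This is a proper colouring with $2L$ colours. Go through these colours in order, each time selecting the vertices with no selected neighbour.
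\end{proof}

\begin{lemma}\label{lem:parallel}
Given $K\ge1$ and $\rho>0$, there is $C_1$ with the following property. Let $R=2^J$ and let $A$ be a cocycle of depth $R$. Then there is $\xi:X\to\Mat$ of depth $C_1R$, with $\|\xi\|_\infty\le K^2$ and traceless if $d\ge3$, such that whenever $A$ is $K$-bounded on $(x,[0,8R])$, there are $a,s\in[0,7R]$ and $\zeta\in S$ with
\[
\|A_{s,i}(x)\,\xi(\sigma^ix)\,A_{i,s}(x)-\zeta\|\le\rho\qquad\text{for }a\le i<a+R .
\]
\end{lemma}

\begin{proof}
For $0\le j<J$ let $\rho_j=\rho\,2^{j-J}/(4K^4)$. Choose a $\rho_j$-dense set $S_j\subset S$ with $\log\#S_j=O(J-j)$, and for each $H$ a point $\zeta_j(H)\in S_j$ within $\rho_j$ of $\zeta(H)$. Implied constants depend only on $K,\rho,d$.

\smallskip\noindent\emph{Markers.}
To each $x$ we attach sets $\Z=M_0\supset M_1\supset\dots\supset M_J$, equivariantly under the shift, such that distinct elements of $M_j$ are at distance at least $2^j$. Given $M_j$, call two of its elements \emph{linked} if their distance is less than $2^{j+1}$. Linked elements are consecutive in $M_j$. So each $s\in M_j$ has at most one linked successor $s^+$ and at most one linked predecessor. Give $s$ the colour
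\begin{itemize}
\item ``end'', if it has no linked successor;
\item ``start'', if it has a linked successor but no linked predecessor;
\item $\zeta_j(A_{s^+,s}(x))$, otherwise.
\end{itemize}
Let $T_j$ be the set of $s\in M_j$ whose colour is ``end'' or differs from the colour of $s^+$. The links between elements of $T_j$ form a properly coloured union of directed paths. Let $M_{j+1}\subset T_j$ be the maximal independent set given by Lemma~\ref{lem:CV}. No two of its elements are linked, so it is $2^{j+1}$-separated.

Whether $s\in M_{j+1}$ is decided by the set $M_j$ and the matrices $A(\sigma^ix)$ within distance $O(2^j(J-j))$ of $s$. Since $\sum_{j<J}2^j(J-j)\le2R$, all markers and colours at $s$ depend only on the coordinates of $x$ within distance $O(R)$ of $s$.

\smallskip\noindent\emph{The field.}
Fix $\zeta_*\in S$. For $i\in\Z$, let $j(i)$ be the largest $j$ for which $M_j$ meets $(i-R,i]$, and let $s(i)$ be the largest element of this intersection. Let $\zeta^{i}$ be the colour of $s(i)$ at level $j(i)$ if $j(i)<J$ and this colour lies in $S$. Otherwise let $\zeta^i=\zeta_*$. Define
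\[
\xi(\sigma^ix)=A_{i,s(i)}(x)\,\zeta^{i}\,A_{s(i),i}(x)\quad\text{if }A_{i,s(i)}(x)\in G_K,
\]
and $\xi(\sigma^ix)=0$ otherwise. This map has the stated depth, norm and trace.

\smallskip\noindent\emph{Verification.}
Let $A$ be $K$-bounded on $(x,[0,8R])$. If there is $s\in M_J\cap[0,7R]$, then $s(i)=s$ for $s\le i<s+R$, and we take $a=s$ and $\zeta=\zeta_*$.

Otherwise, put $I_j=[2R-2^{j+1},5R+2^{j+1}]$, so that $I_J=[0,7R]$. Let $j<J$ be the largest index with $M_j\cap I_j\ne\emptyset$. Every element of $T_j$ is within $2^{j+1}$ of $M_{j+1}$, and $M_{j+1}$ misses $I_{j+1}$. Hence $T_j$ misses $I_j$. So every element of $M_j\cap I_j$ has a linked successor of the same colour. That colour can be neither ``end'' nor ``start'', so the element has a linked predecessor as well. It follows that $M_j\cap I_j$ is part of one linked chain crossing all of $I_j$, and has a single colour $\zeta\in S_j$.

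Take $a=3R$ and $s=s(a)$. For $a\le i<a+R$ we then have $j(i)=j$ and $\zeta^i=\zeta$. The chain from $s$ to $s(i)$ has at most $2^{J-j+1}$ links. The product $H$ along each link commutes with a matrix that is $\rho_j$-close to $\zeta$, so $\|H^{-1}\zeta H-\zeta\|\le2K^2\rho_j$. Telescoping, and omitting $x$, we get
\[
\|A_{s,i}\,\xi(\sigma^ix)\,A_{i,s}-\zeta\|=\|A_{s,s(i)}\,\zeta\,A_{s(i),s}-\zeta\|\le2^{J-j+1}\cdot K^2\cdot2K^2\rho_j=\rho .\qedhere
\]
\end{proof}

\subsection{The volume swept out by an orbit}
Fix a left Haar measure $dh$ on $\GL$, and a smooth compactly supported function $\psi\ge0$ on $\GL$ with $\int\psi=1$. Define
\[
V_A(x,N)=\int\max_{0\le n<N}\psi(A_n(x)h)\,dh\ \ge1 .
\]

\begin{lemma}\label{lem:growth}
For every $K\ge1$ there are $c,\theta>0$ and a power of two $q\ge2$ with the following property. Let $N$ be a power of two, $A$ a cocycle of depth $N$, and $0\le\eta\le\theta/N$. Then there is $\xi$ of depth $qN$, with $\|\xi\|_\infty\le K^2$ and traceless if $d\ge3$, such that $\tilde A=Ae^{\eta\xi}$ satisfies
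\[
V_{\tilde A}(x,qN)\ge\min_{0\le a\le(q-1)N}V_A(\sigma^ax,N)+cN\eta
\]
whenever $A$ is $K$-bounded on $(x,[0,qN])$.
\end{lemma}

\begin{proof}
For a function $F$ on $\GL$ write $F^g(h)=F(gh)$. This operation preserves the $L^1$ norm. Let $\cK=G_K\cdot\supp\psi$. Let $S'$ be the compact set of matrices with real spectrum and norm between $K^{-2}$ and $K^2$.

\smallskip\noindent\textbf{Claim.} \emph{There is $c_1>0$ such that, for every $F\ge0$ supported in $\cK$ with $1\le\int F<\infty$,}
\begin{equation}\label{eq:translate}
\|F^{\exp(t\zeta)}-F\|_1\ge c_1t\qquad(\zeta\in S',\ 0\le t\le1).
\end{equation}

Indeed, each $\zeta\in S'$ has a non-zero real eigenvalue or is a non-zero nilpotent, so $e^{t\zeta}$ leaves every compact subset of $\GL$ as $t\to\infty$. By compactness of $S'$, there is $T$ such that for each $\zeta\in S'$ the sets $e^{-t'\zeta}\cK$ and $\cK$ are disjoint for all $t'$ in some real interval of length $1$ inside $[0,T]$. For $t>0$, this interval contains a multiple $mt$. Then
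\[
2\le\|F^{\exp(mt\zeta)}-F\|_1\le m\|F^{\exp(t\zeta)}-F\|_1 ,
\]
which gives the claim with $c_1=2/T$.

\smallskip
Let $r$ be a large power of two and $\rho\in(0,1)$ a small number, to be chosen in terms of $K$. Put $R=rN$ and $\theta=1/r$, so that $R\eta\le1$. Let $\xi^0$ and $C_1$ be given by Lemma~\ref{lem:parallel}, and let $q\ge r\max\{C_1,12\}$ be a power of two. For $x\in X$ and $a\in\Z$ put
\[
F_a(h)=\max_{a\le n<a+N}\psi(A_n(x)h),\qquad\text{so that}\quad\int F_a=V_A(\sigma^ax,N).
\]
Call $a$ \emph{moving} if $\|F_a-F_{a+R}\|_1\ge c_1R\eta/4$. By invariance of $dh$, this property depends only on the matrices $A(\sigma^ix)$ with $a\le i<a+2R$. Define $\xi(\sigma^ix)=0$ if $(i-2R,i]$ contains a moving time, and $\xi(\sigma^ix)=\xi^0(\sigma^ix)$ otherwise. This map has depth $qN$.

Now let $A$ be $K$-bounded on $(x,[0,qN])$, and let $v$ be the minimum in the statement. Put $\xi_i=A_i(x)^{-1}\xi(\sigma^ix)A_i(x)$. Then $\tilde A_n(x)=A_n(x)e^{\eta\xi_{n-1}}\cdots e^{\eta\xi_0}$. Given $a\in[0,10R]$, write $Q_n=e^{\eta\xi_{n-1}}\cdots e^{\eta\xi_a}$ for $n\ge a$. A change of variable gives
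\begin{equation}\label{eq:two}
V_{\tilde A}(x,qN)\ge\int\max\{\tilde F_a,\tilde F_{a+R}\},\qquad
\tilde F_b(h)=\max_{b\le n<b+N}\psi(A_n(x)Q_nh).
\end{equation}
We shall use the identity $2\int\max\{F,F'\}=\int F+\int F'+\|F-F'\|_1$.

Suppose first that some $a\in[0,10R]$ is moving. Then $Q_n=\id$ for $a\le n\le a+2R$, and the right-hand side of \eqref{eq:two} is at least $v+c_1R\eta/8$.

Otherwise $\xi=\xi^0$ at the times in $[2R,10R]$. Lemma~\ref{lem:parallel}, applied to $\sigma^{2R}x$, gives $a\in[2R,9R]$ and $\zeta'=A_s(x)^{-1}\zeta A_s(x)\in S'$ such that $\|\xi_i-\zeta'\|\le K^2\rho$ for $a\le i<a+R$. Put $g=e^{R\eta\zeta'}$. Since $\|\xi_i\|\le K^4$ and $R\eta\le1$,
\begin{align*}
\|Q_n-\id\|&=O(N\eta)&&\text{for }a\le n<a+N,\\
\|Q_n-g\|&=O((N+\rho R)\eta)&&\text{for }a+R\le n<a+R+N,
\end{align*}
with constants depending only on $K$. The function $\psi$ is Lipschitz, and all the functions involved are supported in a compact set depending only on $K$ and $\psi$. Hence
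\[
\|\tilde F_a-F_a\|_1+\|\tilde F_{a+R}-F_{a+R}^g\|_1\le C_2(1/r+\rho)R\eta,
\]
with $C_2$ independent of $r$ and $\rho$. As $a$ is not moving, \eqref{eq:translate} gives $\|F_a-F^g_{a+R}\|_1\ge\frac34c_1R\eta$. So the right-hand side of \eqref{eq:two} is at least
\[
v+\tfrac38c_1R\eta-C_2(1/r+\rho)R\eta .
\]
Choose $r,\rho$ with $C_2(1/r+\rho)\le c_1/4$. The lemma then holds with $c=c_1r/8$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}(ii)}
Let $\cB_K$ be the set of cocycles $B$ for which some $x$ satisfies $B_n(x)\in G_K$ for all $n\in\Z$. It is closed, by compactness of $X$.

\begin{proposition}\label{prop:remove}
Suppose $\sum\omega_n=\infty$, and let $K\ge1$. Every locally constant cocycle $A$ is a $\cC^\omega$-limit of locally constant cocycles $B\notin\cB_K$, with $\det B=\det A$ if $d\ge3$.
\end{proposition}

\begin{proof}
Take $c,\theta,q$ from Lemma~\ref{lem:growth} for the constant $2K^2$. Let $A$ have depth $N_0$, a power of two, and in this proof put $N_k=N_0q^k$. For small $\epsilon\in(0,\theta)$ let
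\[
\eta_k=\epsilon\min\{\omega_{N_{k+1}}-\omega_{N_{k+2}},\ 1/N_{k+1}\}.
\]
Then $\sum N_k\eta_k=\infty$. This is clear if the second term is the smaller one infinitely often. Otherwise it follows from
\[
\sum_kN_k(\omega_{N_{k+1}}-\omega_{N_{k+2}})\ge\frac12\sum_jN_j\omega_{N_{j+1}}\ge\frac1{2q^2}\sum_{n\ge N_1}\omega_n=\infty,
\]
where we used $N_k\ge\frac12\sum_{j\le k}N_j$.

Let $A^{(0)}=A$, and obtain $A^{(k+1)}$ from $A^{(k)}$ by Lemma~\ref{lem:growth}, with $N=N_k$ and $\eta=\eta_k$. The cocycle $A^{(k)}$ has depth $N_k$. Since $\sum\eta_k\le\epsilon$, we have $\|A^{(k+1)}-A^{(k)}\|_\infty\le C\eta_k$, with $C$ depending only on $A$ and $K$. For every $l$, the cocycle $B=A^{(l)}$ therefore satisfies
\[
\|B-A\|_\infty\le C\epsilon,\qquad\var_n(B-A)\le2C\sum_{k:\,N_{k+1}>n}\eta_k\le2C\epsilon\,\omega_n .
\]
If $d\ge3$, it has the same determinant as $A$.

Suppose that $B\in\cB_K$. Then $B$ is $K^2$-bounded on $(x,\Z)$ for some $x$. For $k<l$ we have $\|B-A^{(k)}\|_\infty\le2C\epsilon/N_{k+1}$. If $\epsilon$ is small in terms of $C$ and $K$, Lemma~\ref{lem:gronwall} shows that $A^{(k)}$ is $2K^2$-bounded on $(\sigma^mx,[0,N_{k+1}])$ for every $m$. So the numbers $v_k=\inf_{m\in\Z}V_{A^{(k)}}(\sigma^mx,N_k)$ satisfy $v_{k+1}\ge v_k+cN_k\eta_k$. This yields
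\[
c\sum_{k<l}N_k\eta_k\le v_l\le\|\psi\|_\infty\int_{G_{K^2}\cdot\,\supp\psi}dh,
\]
which is impossible for large $l$.
\end{proof}

Thus $\cB=\bigcup_{K\in\mathbb N}\cB_K$ is meagre in $\cC_0^\omega$, for $\GL$ and, when $d\ge3$, for $\SL$. For $d\ge3$, apply the proposition to $\hat A$ and multiply back by $|\det A|^{1/d}$. This shows that each closed set $\{B:\hat B\in\cB_K\}$ is nowhere dense in $\cC^\omega_0$. The union of these sets is $\qc$, so Theorem~\ref{thm:C} is proved. \qed

\section{Failure of density in the finer topology}\label{sec:fine}

Assume the hypotheses of Theorem~\ref{thm:D}. Iterating $\omega_{2^n}\ge c\,\omega_n$ shows that $n\omega_n\to\infty$. By compactness, there is a finite set $Z\ni0$ of traceless matrices such that
\begin{equation}\label{eq:Z}
\max_{z\in Z}\langle w,zv\rangle\ge\|w\|\,\|v\|\qquad\text{for all }v,w\in\R^d.
\end{equation}
We shall build a cocycle that tries out every pattern of elements of $Z$ on the repeated occurrences of a word.

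\begin{lemma}\label{lem:patterns}
For large $n$ there is $\xi_n:X\to Z$ of depth $2^{2^n}$ with the following property. If $x$ is not eventually periodic, there is a word $W$ such that, for every $(z_m)\in Z^n$, some point $y$ in the orbit of $x$ satisfies $y_{[-n,2n)}=W$ and $\xi_n(\sigma^my)=z_m$ for $0\le m<n$.
\end{lemma}

\begin{proof}
Let $H=n(\#\cA)^{3n}(\#Z)^n$. Call $s\in\Z$ a \emph{candidate} if the word $x_{[s,s+2H]}$ has no period $\le H$. Suppose that the words at $s$ and $s+1$ have periods $p,p'\le H$. For $t=s+2H+1$ we get $x_t=x_{t-p'}=x_{t-p'-p}=x_{t-p}$, so the second word has period $p$ as well. Hence a point with no candidates is eventually periodic.

Distinct candidates at distance at most $H$ carry different words. Call a candidate a \emph{marker} if its word is lexicographically least among those of the candidates within distance $H$. Markers are more than $H$ apart, and they exist whenever candidates do.

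For each marker $s$, cut $[s,s+H)$ into blocks of length $n$. The \emph{type} of the block starting at $t$ is the word $x_{[t-n,t+2n)}$. Fix a cyclic enumeration of $Z^n$, and let $\xi_n$ follow the $i$-th pattern along the $i$-th block of each type. At all other times put $\xi_n=0$. By the choice of $H$, some type occurs at least $(\#Z)^n$ times. The depth is $O(H)$, which is less than $2^{2^n}$ for large $n$.
\end{proof}

Choose large integers $n_1<n_2<\cdots$ with $n_{j+1}\ge2^{2^{n_j}}$ and $\omega_{n_{j+1}}\le2^{-j}\omega_{n_j}$, and put $\Xi=\sum_j\omega_{n_j}\xi_{n_j}$. Given $m$, let $j$ be the least index with $2^{2^{n_j}}>m$. Then $\var_m\Xi=O(\omega_{n_j})=O(\omega_m)$, by the hypothesis on $\omega$. So $\|\Xi\|_\omega<\infty$.

\begin{proposition}\label{prop:periodic}
Let $A^0$ be locally constant with $|\det A^0|=1$, and let $A=A^0e^{\tau\Xi}$ with $\tau>0$ small. There is $\delta>0$ such that every $B\in\cB$ with $\|B-A\|_\omega<\delta$ has a bounded periodic orbit.
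\end{proposition}

\begin{proof}
As $B\in\cB$, the skew product $(x,g)\mapsto(\sigma x,B(x)g)$ has a compact minimal set. Let $Y\subset X$ and $\Gamma\subset\GL$ be its projections, and put $K=\max_{g,g'\in\Gamma}\|g'g^{-1}\|$. Then $B$ is $K$-bounded on $(y,\Z)$ for every $y\in Y$. It suffices to show that the minimal set $Y$ is finite. Suppose it is not. Then none of its points is eventually periodic.

Let $\theta>0$ be small in terms of $K$. By minimality there is $L$ such that, for all $y\in Y$ and $T\ge0$,
\begin{equation}\label{eq:almostmax}
\|B_{q,p}(y)\|\ge K-\theta/4\quad\text{for some }p\in[0,L],\ q\in[T,T+L].
\end{equation}
Let $n=n_j$ with $j\to\infty$, and put $a=\tau\omega_n$ and $T=\lfloor\theta/a\rfloor$. Since $n\omega_n\to\infty$, we have $T+L\le n$ for large $j$. Apply Lemma~\ref{lem:patterns} to a point of $Y$, and let $y\in Y$ correspond to the zero pattern. Take $p,q$ as in \eqref{eq:almostmax}, so that $a(q-p)\to\theta$.

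Choose unit vectors $v,w$ with $\langle w,B_{q,p}(y)v\rangle=\|B_{q,p}(y)\|$. Put $v_m=B_{m,p}(y)v$ and $w_m=B_{q,m}(y)^{\mathsf T}w$. Since $K\ge1$,
\[
\|w_m\|\,\|v_m\|\ge\langle w_m,v_m\rangle=\|B_{q,p}(y)\|\ge\tfrac34 .
\]
By \eqref{eq:Z}, pick $z_m\in Z$ with $\langle w_m,z_mv_m\rangle\ge\|w_m\|\|v_m\|$ for $0\le m<n$. Let $y'\in Y$ correspond to this pattern and to the same word $W$.

For $0\le m<n$, the points $\sigma^my$ and $\sigma^my'$ agree at the coordinates $|i|<n$. So $A^0$ and the first $j-1$ terms of $\Xi$ take the same values at them, and the values of $B-A$ differ by at most $\delta\omega_n$. The terms of $\Xi$ after the $j$-th add up to $o(a)$. Therefore
\[
B(\sigma^my')=B(\sigma^my)(\id+az_m+r_m),\qquad\|r_m\|\le C(\tau+\delta/\tau)\,a+o(a),
\]
where $C$ depends only on $A^0$, $Z$ and $\omega$. We fix $\tau$ and $\delta$, independently of $B$ and $K$, so that $\|r_m\|\le a/2$ for large $j$. Expanding the product, we obtain, with $C_K$ depending only on $K$ and $Z$,
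\begin{align*}
K\ge\langle w,B_{q,p}(y')v\rangle&\ge\|B_{q,p}(y)\|+\sum_{p\le m<q}\langle w_m,(az_m+r_m)v_m\rangle-C_K\theta^2\\
&\ge K-\tfrac14\theta+\tfrac38a(q-p)-C_K\theta^2 .
\end{align*}
Letting $j\to\infty$ gives $\theta/8\le C_K\theta^2$, which is false for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\cU$ be the set of cocycles in $\cC^\omega$ whose normalization lies in one of the balls given by Proposition~\ref{prop:periodic}. For either group, $\cU$ is $\cC^\omega$-open and $\cC^0$-dense. Every element of $\cU\cap\qc$ has a periodic point $p$ at which all eigenvalues of the return matrix have the same modulus.

For fixed $p$ this is a closed condition with empty interior. Indeed, the return matrix has an invariant subspace of dimension $1$ or $2$, which is proper because $d\ge3$. On a small cylinder around $p$, multiply the cocycle on the right by an element of $\SL$ close to $\id$ that acts by different scalars on this subspace and on the quotient. The moduli are then no longer equal. Since there are countably many periodic points, $\qc$ is meagre in $\cU$.

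Finally, $\cD^c$ has non-empty $\cC^0$-interior \cite[Corollary 6.6]{NRR}. The intersection of this interior with $\cU$ is a non-empty $\cC^\omega$-open subset of $\cD^c$. By Baire's theorem, it misses the $\cC^\omega$-interior of $\qc$.
\end{proof}

\section{Further comments and questions}

\subsection{Dimension two}
The restriction $d\ge3$ in the statements on $\qc$ in Theorem~\ref{thm:C}(ii) and on meagreness in Theorem~\ref{thm:D} is necessary. For $d=2$, a periodic orbit whose return matrix has non-real eigenvalues is quasi-conformal, and remains so under $\cC^0$-small perturbations.

\subsection{The topology of the approximation}
For the moduli of Theorem~\ref{thm:D}, two disjoint $\cC^\omega$-open sets accumulate, in the $\cC^0$ topology, on every cocycle without domination. In the first, every cocycle has a set of quasi-conformal orbits of positive entropy. In the second, a generic cocycle has none. The construction of the second set waits for long words to repeat, which is why it needs such a weak modulus.

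\begin{question}
Is the $\cC^\omega$-interior of $\qc$ dense in $\cD^c\cap\cC^\omega$, for the $\cC^\omega$ topology, when $\omega_n=n^{-\gamma}$ with $\gamma>0$?
\end{question}

\subsection{Other bases}
The hypothesis on $\Omega$ in Corollary~\ref{cor:basic} is used only to compare the Riemannian and symbolic distances on a horseshoe.

\begin{question}
Does Corollary~\ref{cor:basic} hold for every concave modulus of continuity?
\end{question}

\end{document}
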